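\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\limeHK}{e_{\mathrm{HK},\infty}}
\newcommand{\lims}{s_{\infty}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Limit F-invariants of the simple singularities via moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this article, we give a short and elementary proof of Castillo-Rey's
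formulas for the limit Hilbert--Kunz multiplicity and the limit
$F$-signature of every simple singularity of dimension at least two. The
proof rests on the fact that adding a power of a new variable to a
polynomial replaces its limit rank function by a moving average. The five
types are treated together, and their generating functions turn out to be
instances of one formula.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Two numbers commonly used to measure a singularity $R$ of characteristic $p$
are its Hilbert--Kunz multiplicity $\eHK(R)$ \cite{Mon83} and its
$F$-signature $s(R)$ \cite{HL02,Tuc12}. For a complex hypersurface with an
integral equation, one can evaluate both modulo each prime and ask what
happens as $p$ grows. The limits, when they exist, are written $\limeHK$ and
$\lims$. The model for computations of this kind is the case of quadrics.

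\begin{theorem}[The $A_1$ singularities, \cite{GM10}; see also \cite{CSTZ24}]
For $d\geq 2$, the hypersurface $x_0^2+\dots+x_d^2=0$ has
$\limeHK=1+c_d/d!$ and $\lims=1-c_d/d!$, where
$\sum c_dz^d/d!=\sec z+\tan z$.
\end{theorem}

\subsection{The simple singularities}
By Arnol'd's classification \cite{Arn72}, every simple singularity has an
equation $g(x_0,x_1)+x_2^2+\dots+x_d^2$ with $g$ taken from Table
\ref{tab:main}. What matters for us is that each $g$ has the shape
\[
g(x,y)=y^{\eps}(x^m+y^l),\qquad \eps\in\{0,1\},\quad m,l\geq 2.
\]

For the diagonal types, the method of Han and Monsky \cite{HM93} expresses the
limits as alternating sums \cite{GM10,CSTZ24}. For $A_1$ there are further
proofs, by Meng through an integral equation \cite{Men26}, and by Pak,
Shapiro, Smirnov and Yoshida through Ehrhart theory \cite{PSSY26}. Generating
functions for all five types were found by Castillo-Rey \cite{Cas26}. His
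proof builds on Meng's Riemann--Stieltjes formula for $h$-functions, its
three-variable kernel, and its multivariate version for binomials. He finds
the $h$-functions of type $A_n$ in terms of Euler polynomials, and then
handles the other diagonal types, $D_n$ and $E_7$ by three further
computations.

\subsection{Main results}
We give a direct proof of Castillo-Rey's theorem. For $0\leq a\leq 1$, put
\begin{equation}\label{eq:Z}
Z(a,z):=\cos az+(\sec z+\tan z)\sin az=\frac{\cos (1-a)z+\sin az}{\cos z}.
\end{equation}

\begin{theorem}[Limit $F$-invariants of the simple singularities,
{\cite[Theorem 1.2]{Cas26}}]\label{th:main}
Take $g,\lambda,\alpha,\mu,\beta$ from a row of Table \ref{tab:main}, and
define numbers $c_d$ by
\[
\sum_{d\geq0}c_d\frac{z^d}{d!}=F_g(z):=
\lambda Z(\alpha,z)+\mu Z(\beta,z)+(\lambda-\mu)Z(1,z).
\]
For $d\geq2$, both limit $F$-invariants of
$R_d=\mathbb{C}[[x_0,\dots,x_d]]/(g(x_0,x_1)+x_2^2+\dots+x_d^2)$ exist, and
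\[
\limeHK(R_d)=1+\frac{c_d}{d!},\qquad \lims(R_d)=1-\frac{c_d}{d!}.
\]
The invariants in characteristic $p$ differ from their limits by $O(1/p)$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|cc|cc}
\toprule
 & $g(x,y)$ & $\lambda$ & $\alpha$ & $\mu$ & $\beta$\\
\midrule
$A_n,\ n\geq1$ & $x^2+y^{n+1}$ & $\frac{n+1}{4}$ & $\frac{2}{n+1}$
 & $\frac{n+1}{4}$ & $\frac{2}{n+1}$\\
$D_n,\ n\geq4$ & $y(x^2+y^{n-2})$ & $\frac{(n-1)^2}{4(n-2)}$ & $\frac1{n-1}$
 & $\frac{(n-3)^2}{4(n-2)}$ & $\frac1{n-3}$\\
$E_6$ & $x^3+y^4$ & $\frac32$ & $\frac16$ & $\frac32$ & $\frac56$\\
$E_7$ & $y(x^3+y^2)$ & $\frac{27}{16}$ & $\frac19$ & $\frac{27}{16}$ & $\frac79$\\
$E_8$ & $x^3+y^5$ & $\frac{15}{8}$ & $\frac1{15}$ & $\frac{15}{8}$ & $\frac{11}{15}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The data of Theorem \ref{th:main}.}\label{tab:main}
\end{table}

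These are the functions of \cite{Cas26}. Indeed, the identities
$Z(a-b,z)+Z(a+b,z)=2Z(a,z)\cos bz$ and $Z(1-a,z)=Z(1,z)\cos az-\sin az$ give
\begin{align*}
F_{A_n}&=\tfrac{n+1}{2}Z(\tfrac2{n+1},z),\qquad
F_{E_6}=3Z(\tfrac12,z)\cos\tfrac z3,\qquad
F_{E_8}=\tfrac{15}{4}Z(\tfrac25,z)\cos\tfrac z3,\\
F_{D_n}&=\sec z+\tan z+\tfrac{(n-1)^2}{4(n-2)}Z(\tfrac1{n-1},z)
+\tfrac{(n-3)^2}{4(n-2)}Z(\tfrac1{n-3},z),\\
F_{E_7}&=\tfrac{27}{16}\left(\cos\tfrac z9-\sin\tfrac{2z}9
+(\sin\tfrac z9+\cos\tfrac{2z}9)(\sec z+\tan z)\right).
\end{align*}
(The tables of \cite{Cas26} misprint the $E_7$ equation as $x^3+xy^4$. The
proofs there use $x^3+xy^3$, which is ours with the variables exchanged.)

Our proof has three steps. First, both invariants of $f+y^2$ are determined,
up to $O(1/p)$, by ranks of powers of $f$ modulo the $p$-th powers of the
variables (Lemma \ref{lm:double}). Thus no derivative has to be exchanged
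with the limit in $p$. Second, once these ranks are extended by reflection,
passing from $f$ to $y^\eps(f+y^l)$ is a moving average (Theorem
\ref{th:average}). This one rule produces the five curves and also adds the
squares. Third, after folding the unit interval in half, adding a square
becomes the integral operator that counts alternating permutations (Section
\ref{sec:invariants}). Besides the existence of the two invariants, we quote
only the flatness of Frobenius and a formula of Huneke and Leuschke.

Several ingredients have precedents. The use of Jordan blocks is due to Han
and Monsky \cite{HM93}, and the tensor product rule we need is classical
\cite{Gre62}. Theorem \ref{th:average} is a reflected form of special cases of
Meng's formulas for sums and binomials \cite[Sections 5 and 6]{Men26}; the
case $\eps=0$, $l=2$, $t\leq\frac12$ drives the induction in
\cite[Section 3]{Cas26}. The formula for the curves is contained in
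\cite[Theorem A]{BCPT25}. Integral operators for alternating permutations are
well known \cite{Elk03,EKP11}, and Meng \cite{Men26} already explained
$\sec z+\tan z$ by a differential equation. We prove what we use of all
this. Our contribution is the short route through these ideas and the
uniform shape of the answer.

\section{Preliminaries}\label{sec:prelim}
We write $t_+=\max(t,0)$ and $t_+^2=(t_+)^2$. The letter $p$ denotes an odd
prime and $q\geq p$ a power of $p$. Polynomials called $f$ are nonzero, have
integer coefficients and vanish at the origin. Constants in $O(1/p)$ depend
only on the polynomials involved. As in \cite[Section 2.2]{Cas26}, the limit
$F$-invariants of a hypersurface $f=0$ are the limits, as $p\to\infty$, of the
invariants of $\Fp[[x]]/(f)$.

\subsection{The rank function}
By a \emph{module} we mean a finite-dimensional module over $\Fp[T]/(T^p)$.
Every module is a direct sum of Jordan blocks $V_b=\Fp[T]/(T^b)$ with
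$1\leq b\leq p$, and we put $V_0=0$. The tensor product of two modules over
$\Fp$ is again a module, with $T$ acting as $T\otimes1+1\otimes T$.

\begin{definition}[The rank function]
For a module $M$, set $r_M(a):=\dim T^aM$ for $0\leq a\leq p$. Extend $r_M$ to
$\ZZ$ by the reflection rules
\begin{equation}\label{eq:reflect}
r_M(a)+r_M(-a)=2\dim M,\qquad r_M(p+a)+r_M(p-a)=0.
\end{equation}
For $f\in\ZZ[x_1,\dots,x_d]$, let $M_f$ be
$\Fp[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p)$ with $T$ acting as $f$, and set
$r_f:=r_{M_f}$.
\end{definition}

The rules say that $r_M(a)-(1-a/p)\dim M$ is odd and $2p$-periodic. This
function vanishes at $0$ and $p$, so the extension exists and is unique. It is
additive in $M$.

\begin{definition}[The limit rank function]
A Lipschitz function $\rho_f$ on $[0,1]$ is the limit rank function of
$f\in\ZZ[x_1,\dots,x_d]$ if, uniformly for $0\leq a\leq p$,
\begin{equation}\label{eq:limit}
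p^{-d}\,r_f(a)=\rho_f(a/p)+O(1/p).
\end{equation}
\end{definition}

If $\rho_f$ exists, then $\rho_f(0)=1$ and $\rho_f(1)=0$. We extend it to a
Lipschitz function on $\mathbb{R}$ by
\begin{equation}\label{eq:reflect-limit}
\rho_f(t)+\rho_f(-t)=2,\qquad \rho_f(1+t)+\rho_f(1-t)=0.
\end{equation}
A reflection only changes the sign of the error in \eqref{eq:limit}, so that
estimate holds uniformly for all $a\in\ZZ$. Although we will not need it,
$\rho_f$ on $[0,1]$ is the limit of the $F$-signature functions of pairs of
\cite{BST13}, that is, $1-h_{f,\infty}$ in the notation of \cite{Cas26}.

\subsection{The \texorpdfstring{$F$}{F}-invariants of a double point}
We use the following result of Huneke and Leuschke \cite[proof of Theorem
11]{HL02}; see also \cite[Section 6]{Hun13}. If $(R,\m)$ is a complete reduced
$F$-finite Gorenstein local ring and $I$ is generated by a system of
parameters, then
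\begin{equation}\label{eq:HL}
s(R)=\eHK(I)-\eHK(I:\m).
\end{equation}

\begin{lemma}[Double points]\label{lm:double}
If $f\in\ZZ[x_1,\dots,x_d]$ has a limit rank function and
$R=\Fp[[x_1,\dots,x_d,y]]/(f+y^2)$, then for large $p$
\[
\eHK(R)=2-2\rho_f(\tfrac12)+O(1/p),\qquad s(R)=2-\eHK(R).
\]
\end{lemma}
\begin{proof}
Let $S=\Fp[[x_1,\dots,x_d]]$, with maximal ideal $\n$, and put
$\ell_q(a)=\dim_{\Fp}S/(\n^{[q]},f^a)$. We have $R=S\oplus Sy$ and
$y^qR=f^{(q+1)/2}S\oplus f^{(q-1)/2}Sy$. Hence
\[
\dim_{\Fp}R/\m^{[q]}=\ell_q(\tfrac{q-1}2)+\ell_q(\tfrac{q+1}2).
\]
Frobenius is flat on $S$, so
$\ell_q(aq/p)=(q/p)^d\ell_p(a)=q^d\left(1-p^{-d}r_f(a)\right)$ for
$0\leq a\leq p$. The function $\ell_q$ is nondecreasing, and $\frac{q\pm1}2$
lies between $\frac qp\cdot\frac{p-1}2$ and $\frac qp\cdot\frac{p+1}2$.
Dividing by $q^d$ and letting $q\to\infty$, we get
\[
2-2p^{-d}r_f(\tfrac{p-1}2)\leq\eHK(R)\leq 2-2p^{-d}r_f(\tfrac{p+1}2).
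\]
Now \eqref{eq:limit} gives the first formula.

For large $p$ we have $f\neq0$ in $S$, so $y^2+f$ is separable and $R$ is
reduced. Take $I=\n R$. Then $\eHK(I)=2$, because $R$ is free of rank two over
$S$, and $I:\m=\m$, because $R/I=\Fp[y]/(y^2)$. The second formula is thus
\eqref{eq:HL}.
\end{proof}

\section{Limit rank functions and moving averages}\label{sec:average}
The goal of this section is the following rule, which we then apply to the
curves of Table \ref{tab:main}.

\begin{theorem}[The moving average formula]\label{th:average}
Suppose that $f\in\ZZ[x_1,\dots,x_d]$ has a limit rank function. Let $y$ be a
new variable, $l\geq2$ and $\eps\in\{0,1\}$. Then $g=y^\eps(f+y^l)$ has a limit
rank function, and for $0\leq t\leq1$,
\[
\rho_g(t)=\frac l2\int_{t-w}^{t+w}\rho_f(u)\,du,
\qquad\text{where } w=\frac{1-\eps t}{l}.
\]
\end{theorem}

\subsection{Tensoring with a Jordan block}
We begin with a discrete version of the theorem.

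\begin{lemma}\label{lm:discrete}
For every module $M$, every $0\leq b\leq p$ and every $a\in\ZZ$,
\[
r_{M\otimes V_b}(a)=\sum_{j=0}^{b-1}r_M(a+b-1-2j).
\]
\end{lemma}
\begin{proof}
We first recall why
\begin{equation}\label{eq:CG}
V_c\otimes V_2\cong V_{c+1}\oplus V_{c-1}\quad(1\leq c<p),\qquad
V_p\otimes V_2\cong V_p\oplus V_p.
\end{equation}
The product $V_c\otimes V_2$ is $\Fp[X,Y]/(X^c,Y^2)$ with $T=X+Y$. The
cokernel of $T$ has dimension at most two, so there are at most two blocks.
If $c<p$, then $T^c=cX^{c-1}Y\neq0$ and $T^{c+1}=0$, so the larger block has
size $c+1$. If $c=p$, no block has size above $p$. Counting dimensions gives
\eqref{eq:CG}.

The lemma is trivial for $b=0,1$. For $b=2$ it says that
\begin{equation}\label{eq:two}
r_{M\otimes V_2}(a)=r_M(a-1)+r_M(a+1).
\end{equation}
Both sides obey the reflection rules \eqref{eq:reflect} for a module of
dimension $2\dim M$, so it suffices to compare them for $0<a<p$. By additivity
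we may take $M=V_c$, whose rank function on $[0,p]$ is $(c-a)_+$. By
\eqref{eq:CG}, both sides are then $(c+1-a)_++(c-1-a)_+$ if $c<p$, and
$2(p-a)$ if $c=p$.

For $1\leq b<p$, apply \eqref{eq:two} to $M\otimes V_b$ and use
\eqref{eq:CG}:
\[
r_{M\otimes V_{b+1}}(a)+r_{M\otimes V_{b-1}}(a)
=r_{M\otimes V_b}(a-1)+r_{M\otimes V_b}(a+1).
\]
The sums in the statement satisfy the same recursion, so the lemma follows by
induction on $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:average}]
Fix $0\leq a\leq p$, and put $t=a/p$ and $N=p-\eps a=lwp$. The ideal
$y^{\eps a}M_g$ is isomorphic to $M_f\otimes\Fp[y]/(y^N)$, compatibly with
multiplication by the variables. So $r_g(a)$ is the rank of $(f+y^l)^a$ on
this tensor product. Sorting exponents modulo $l$ splits $\Fp[y]/(y^N)$, with
$T=y^l$, into blocks $V_{b_1},\dots,V_{b_l}$ with $|b_i-wp|<1$. By Lemma
\ref{lm:discrete} and \eqref{eq:limit},
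\[
\frac{r_g(a)}{p^{d+1}}=\frac12\sum_{i=1}^l\sum_{j=0}^{b_i-1}
\frac2p\,\rho_f\Bigl(t+\frac{b_i-1-2j}{p}\Bigr)+O(1/p).
\]
The inner sum is the midpoint Riemann sum, with mesh $2/p$, for $\rho_f$ on
$[t-b_i/p,\,t+b_i/p]$. Since $\rho_f$ is Lipschitz, this sum equals
$\int_{t-w}^{t+w}\rho_f+O(1/p)$, uniformly in $a$. Finally, the integral is a
Lipschitz function of $t\in[0,1]$, because its endpoints are affine in $t$
and its integrand is bounded.
\end{proof}

\subsection{The limit rank functions of the ADE curves}

\begin{corollary}[cf.\ {\cite[Theorem A]{BCPT25}}]\label{cor:curves}
Each $g$ in Table \ref{tab:main} has a limit rank function, and on $[0,1]$
\[
\rho_g(t)=\frac\lambda2(1+\alpha-2t)_+^2-\frac\mu2(1-\beta-2t)_+^2.
\]
\end{corollary}
\begin{proof}
Write $g=y^\eps(x^m+y^l)$. Since $r_{x^m}(a)=(p-ma)_+$ for $0\leq a\leq p$, we
have $\rho_{x^m}(u)=(1-mu)_+$ on $[0,1]$. As $m\geq2$, the rules
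\eqref{eq:reflect-limit} give
\[
\rho_{x^m}(u)=(1-mu)_+-(-1-mu)_+\qquad\text{for }-\tfrac12\leq u\leq\tfrac32.
\]
This range contains $[t-w,t+w]$, and $-\frac1{2m}(c-mu)_+^2$ is a primitive of
$(c-mu)_+$. Since $t+w\geq0$, Theorem \ref{th:average} yields
\begin{multline*}
4ml\,\rho_g(t)=\bigl(l+m-m(l+\eps)t\bigr)_+^2
-\bigl(l-m-m(l-\eps)t\bigr)_+^2\\
-\bigl(m-l-m(l+\eps)t\bigr)_+^2.
\end{multline*}
The third square vanishes if $l\geq m$, and the second if $l\leq m$. For the
five types, $\rho_g(t)$ is therefore
\begin{align*}
A_n&:\quad\tfrac1{8(n+1)}\left[(n+3-2(n+1)t)_+^2-(n-1-2(n+1)t)_+^2\right],\\
D_n&:\quad\tfrac1{8(n-2)}\left[(n-2(n-1)t)_+^2-(n-4-2(n-3)t)_+^2\right],\\
E_6&:\quad\tfrac1{48}\left[(7-12t)_+^2-(1-12t)_+^2\right],\\
E_7&:\quad\tfrac1{24}\left[(5-9t)_+^2-(1-9t)_+^2\right],\\
E_8&:\quad\tfrac1{60}\left[(8-15t)_+^2-(2-15t)_+^2\right].
\end{align*}
Rescaling each square so that $t$ has coefficient $-2$ gives the entries of
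the table.
\end{proof}

\section{Limit \texorpdfstring{$F$}{F}-invariants of the simple singularities}
\label{sec:invariants}

\subsection{The zig-zag operator}
For a bounded measurable function $\phi$ on $[0,1]$, define
\[
(J\phi)(a):=\int_{1-a}^1\phi(u)\,du=\int_0^a\phi(1-u)\,du,\qquad 0\leq a\leq1.
\]
Let $P_d:=J^d1$, and let $\chi_a$ be the indicator function of $[1-a,1]$.

\begin{lemma}\label{lm:zigzag}
For $0\leq a\leq1$, we have $\sum_{d\geq0}P_d(a)z^d=Z(a,z)$. Moreover,
$(J^d\chi_a)(1)=P_d(a)$ for all $d\geq1$.
\end{lemma}
\begin{proof}
Fix $0<z<1$. Since $0\leq P_d\leq1$, the series $G(a)=\sum P_d(a)z^d$
converges uniformly, and $G=1+zJG$. Thus $G(0)=1$ and $G'(a)=zG(1-a)$, whence
$G''=-z^2G$ and $G(a)=\cos az+C\sin az$. The condition $G'(0)=zG(1)$ reads
$C=\cos z+C\sin z$, so $C=\sec z+\tan z$.

The kernel of $J$ is the indicator function of $\{a+u\geq1\}$, which is
symmetric. Therefore
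\[
(J^d\chi_a)(1)=\int_0^1J^{d-1}\chi_a=\int_0^1\chi_a\cdot J^{d-1}1
=\int_{1-a}^1P_{d-1}=P_d(a).\qedhere
\]
\end{proof}

\subsection{Adding squares}
If $f$ has a limit rank function, we fold it at $\frac12$ by setting
\[
v_f(a):=1-\rho_f(\tfrac a2)-\rho_f(1-\tfrac a2),\qquad 0\leq a\leq1.
\]
Note that $v_f(0)=0$ and $v_f(1)=1-2\rho_f(\frac12)$.

\begin{lemma}[Adding a square]\label{lm:square}
If $f$ has a limit rank function and $y$ is a new variable, then
$v_{f+y^2}=Jv_f$.
\end{lemma}
\begin{proof}
Put $\sigma=\rho_{f+y^2}$. By Theorem \ref{th:average},
$\sigma'(t)=\rho_f(t+\frac12)-\rho_f(t-\frac12)$ on $[0,1]$. The rules
\eqref{eq:reflect-limit} give
\[
\sigma'(\tfrac a2)=\rho_f(\tfrac{1+a}2)+\rho_f(\tfrac{1-a}2)-2,\qquad
\sigma'(1-\tfrac a2)=-\rho_f(\tfrac{1+a}2)-\rho_f(\tfrac{1-a}2).
\]
Hence
$v_{f+y^2}'(a)=\frac12\left(\sigma'(1-\frac a2)-\sigma'(\frac a2)\right)
=v_f(1-a)$. Integrate from $0$.
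\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\phi=\lambda\chi_\alpha+\mu\chi_\beta+(\lambda-\mu)\chi_1$. We claim that
$v_g=J^2\phi$. By Corollary \ref{cor:curves}, for $0\leq u\leq 1$,
\[
v_g(1-u)=1-\frac\lambda2\left[(\alpha+u)^2+(\alpha-u)_+^2\right]
+\frac\mu2(u-\beta)_+^2.
\]
Differentiating, and noting that $(J\chi_a)(u)=\min(u,a)$, we obtain
\begin{align*}
v_g'(1-u)&=\lambda\left[\alpha+u-(\alpha-u)_+\right]-\mu(u-\beta)_+\\
&=\lambda\min(u,\alpha)+\mu\min(u,\beta)+(\lambda-\mu)u=(J\phi)(u).
\end{align*}
Since $v_g(0)=0$, the claim follows.

Now let $f=g(x_0,x_1)+x_2^2+\dots+x_{d-1}^2$, so that $f=g$ when $d=2$, and
$R_d$ is defined by $f+x_d^2$. By Theorem \ref{th:average}, $f$ has a limit
rank function, and by Lemma \ref{lm:square}, $v_f=J^{d-2}v_g=J^d\phi$. Lemma
\ref{lm:zigzag} then gives
\begin{equation}\label{eq:final}
v_f(1)=\lambda P_d(\alpha)+\mu P_d(\beta)+(\lambda-\mu)P_d(1)=\frac{c_d}{d!}.
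\end{equation}
By Lemma \ref{lm:double}, the reduction of $R_d$ modulo $p$ has Hilbert--Kunz
multiplicity $1+v_f(1)+O(1/p)$ and $F$-signature $1-v_f(1)+O(1/p)$.
\end{proof}

\begin{remark}[Low dimensions]
We have $P_2(a)=a-a^2/2$. For surfaces, \eqref{eq:final} therefore gives
$\limeHK=2-1/N$, with $N=n+1$, $4(n-2)$, $24$, $48$ and $120$ for the five
types. These are the orders of the corresponding finite subgroups of
$\mathrm{SL}_2(\mathbb{C})$, in agreement with \cite{WY00}. From
$P_3(a)=a/2-a^3/6$ one gets $\frac{19}{12}-\frac1{12(n-1)(n-3)}$ and
$\frac{131}{81}$ for the threefolds $D_n$ and $E_7$, as in \cite{Cas26}.
\end{remark}

\begin{remark}[Volumes]
By induction on $d\geq 1$, the number $P_d(a)$ is the volume of
\[
\{u\in[0,1]^d: u_1\leq a,\ u_i+u_{i+1}\leq1\text{ for }1\leq i<d\}.
\]
For $a=1$ this is the Fibonacci polytope, which governs the $A_1$
singularities in \cite{PSSY26}. Since $\lambda-\mu\in\{0,1\}$, formula
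\eqref{eq:final} writes $\limeHK(R_d)-1$, for every simple singularity, as a
nonnegative combination of the volumes of at most three truncations of that
polytope.
\end{remark}

\end{document}
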